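\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bun}{\mathcal{B}}
\newcommand{\tests}{\mathcal{T}}

\title{One Color, Two Colors:\\ The Price of Color Faults in Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size exponent of additive spanners that survive the failure of whole color classes in an arbitrarily edge- or vertex-colored graph.
For multiplicative spanners, a fixed number of color faults costs only a constant factor in size.
For additive spanners, the previous upper bound becomes trivial once the color classes have logarithmic size, even if only one of them may fail.

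We show that the additive problem has three regimes.
For any error $\beta$ with $\beta\to\infty$ and $\beta=n^{o(1)}$, the optimal size is known to be $n^{4/3\pm o(1)}$ without faults.
We prove that it is $n^{3/2\pm o(1)}$ with one color fault, and $n^{2-o(1)}$ with any fixed number of two or more.
For one fault, we construct $+4k$ spanners with $\tilde O(kn^{3/2+1/(4k+2)})$ edges, whatever the sizes of the color classes, and show that $4$ is the least error allowing a truly subquadratic size.
If any encoding may replace the subgraph, error $4$ already attains the optimal exponent $3/2$.
For a fixed number of two or more faults, the optimal spanner size is $\tilde\Theta(n^2/\beta)$ for all $1\le\beta\le n/6$.
All lower bounds are unconditional.
\end{abstract}

\section{Introduction}

A spanner \cite{PS89} is a sparse subgraph in which distances remain approximately correct.
The most demanding of the standard guarantees is the additive one: each distance may grow by at most $\beta$, however large it is.
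This paper asks how many edges that guarantee requires when failures are correlated.
We work in the color fault-tolerant (CFT) model of Petruschka, Sapir and Tzalik \cite{PST24}.
Either the edges or the vertices of a graph $G$ are colored arbitrarily, and all elements of a color fail together.
For a set $F$ of colors, $G-F$ is the graph that remains after these colors fail.

\begin{definition}[$f$-CFT $+\beta$ Spanners]
A subgraph $H$ of an unweighted, undirected, colored graph $G$ is an \emph{$f$-CFT $+\beta$ spanner} if
\[
\dist_{H-F}(u,v)\le \dist_{G-F}(u,v)+\beta
\]
for all vertices $u,v$ and all sets $F$ of at most $f$ colors.
\end{definition}

We also consider encodings that need not be subgraphs.
An \emph{$f$-CFT $+\beta$ sketch} of $G$ is a bit string from which a fixed decoder, given $u,v,F$, computes a value between $\dist_{G-F}(u,v)$ and $\dist_{G-F}(u,v)+\beta$.
Colors are assumed to have $O(\log n)$-bit names, where $n$ is the number of vertices.

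\subsection{On Spanners under Color Faults}

A color stands for a resource on which many links or nodes depend, so one fault can remove a large part of the network.
Multiplicative spanners turn out to be almost indifferent to this.
Stretch $2k-1$ under $f$ color faults is achievable with $O(fn^{1+1/k})$ edges \cite{PST24}.
Parter, Petruschka, Sapir and Tzalik \cite{PPST25}, whose paper is our starting point, showed that for fixed $k$ nearly the same size is achievable by a local algorithm.

Both works rely on the fact that multiplicative stretch can be checked one edge at a time.
Only paths of $O(k)$ edges have to be protected, and these carry $O(k)$ colors.
Sampling techniques \cite{WY13,BCPS15} and the recent vertex fault-tolerant $(\alpha,\beta)$-spanners of Parter, Popova and Tzalik \cite{PPT26} also reduce to short paths.
A purely additive guarantee has no such reduction.
It must protect paths that carry up to $n$ colors.

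\subsection{The Exponent of Additive Spanners}

Without faults, errors $2$, $4$ and $6$ are achievable with $\tilde O(n^{3/2})$, $\tilde O(n^{7/5})$ and $O(n^{4/3})$ edges, respectively \cite{ACIM99,Che13,BKMP10}.\footnote{The notations $\tilde O$ and $\tilde\Theta$ hide $\operatorname{polylog}(n)$ factors. We write $\log$ for $\log_2$.}
Abboud and Bodwin \cite{AB17} proved that the exponent $4/3$ cannot be improved, even with error $n^{o(1)}$.
For a fixed number of individual edge faults, $O(n^{4/3})$ edges still give constant error \cite{BCPS15,BGG15}; see \cite{Par14,BGG15} for a vertex fault.
Many faults are a different matter.
Bodwin, Grandoni, Parter and Vassilevska Williams \cite{BGPV17} showed that for every constant error, $O(\log n)$ edge faults force $n^{2-o(1)}$ edges.

The closest earlier work is by Parter and Petruschka \cite{PP26}, who obtained tight bounds for exact distance preservers under one color fault when every color class has at most $\Delta$ elements.
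As an application they construct $1$-CFT $+2$ spanners with $\tilde O(n^{2-1/(\Delta+2)})$ edges (Theorem~A.2 of the arXiv version).
This bound is trivial for $\Delta\ge\log n$.
To our knowledge, for unrestricted colorings no bound $O(n^{2-\varepsilon})$ was known with any error $n^{o(1)}$, even for one fault.

\subsection{Our Contribution}

Every statement below holds both for edge colors and for vertex colors, and $\beta$ is an integer.
The upper bounds allow parallel edges, and the lower bounds use simple graphs.
Our main result concerns one fault.

\begin{theorem}[One Color Fault]\label{thm:one}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every integer $k\ge1$, every colored $n$-vertex graph has a $1$-CFT $+4k$ spanner with
\[
O\big(k\, n^{3/2+1/(4k+2)}\log^3 n\big)
\]
edges. A randomized algorithm finds one with high probability, in time polynomial in $k$ and the input size.
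\item Every colored $n$-vertex graph has a $1$-CFT $+4$ sketch of $O(n^{3/2}\log^4 n)$ bits.
\item For $\beta\ge1$, $1$-CFT $+\beta$ spanners need $n^{3/2}/2^{O(\sqrt{\log n\log(\beta+1)})}$ edges in the worst case, and sketches need that many bits.
\item For $\beta\le3$, $1$-CFT $+\beta$ spanners need $\Omega(n^2/\log n)$ edges in the worst case, and sketches need that many bits.
\end{enumerate}
\end{theorem}

In particular, $\tilde O(n^{5/3})$ edges suffice for error $4$, and $\tilde O(n^{3/2})$ edges suffice for error $O(\log n)$.
A second fault eliminates these savings.

\begin{theorem}[Two or More Color Faults]\label{thm:two}
Let $f\ge2$ and $1\le\beta\le n/6$.
Every colored $n$-vertex graph has an $f$-CFT $+\beta$ spanner with $O(fn^2\log n/\beta)$ edges.
In the worst case, $2$-CFT $+\beta$ spanners need $\Omega(n^2/(\beta\log^2n))$ edges, and sketches need $\Omega(n^2/(\beta\log n)^2)$ bits.
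\end{theorem}

Together with \cite{BKMP10,AB17}, these theorems give the counterpart of the $4/3$ theorem for every fixed number of color faults.

\begin{corollary}\label{cor:tri}
Let $\beta=\beta(n)$ satisfy $\beta\to\infty$ and $\beta=n^{o(1)}$, and fix $f$.
The worst-case optimal size of an $f$-CFT $+\beta$ spanner is
\[
n^{4/3\pm o(1)}\ \text{ if } f=0,\qquad
n^{3/2\pm o(1)}\ \text{ if } f=1,\qquad
n^{2\pm o(1)}\ \text{ if } f\ge2.
\]
\end{corollary}

For $f=1$, the upper bound follows by taking $k=\min\{\lfloor\beta/4\rfloor,\lceil\log n\rceil\}$.
Table~\ref{tab} lists the exponents for constant errors as well.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & $\beta\le3$ & fixed $\beta\ge4$ & $\beta\to\infty$, $\beta=n^{o(1)}$\\
\midrule
$f=1$, spanners & $2$ & $\big[\frac32,\ \frac32+\frac1{4\lfloor\beta/4\rfloor+2}\big]$ & $3/2$\\[2pt]
$f=1$, sketches & $2$ & $3/2$ & $3/2$\\
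fixed $f\ge2$, both & $2$ & $2$ & $2$\\
\bottomrule
\end{tabular}
\caption{The exponent of $n$ in the optimal worst-case size.}\label{tab}
\end{table}

\paragraph{Discussion and Open Problems.}
One entry of the table is not determined.
We do not know whether some constant error admits $1$-CFT \emph{subgraph} spanners with $\tilde O(n^{3/2})$ edges.
By Theorem~\ref{thm:one}(b), an incompressibility argument cannot rule this out.
We also make no attempt to optimize running time.
Fast or distributed constructions, of the kind that \cite{PPST25} gives for multiplicative stretch, would be of interest.

\subsection{Technical Highlights}

\paragraph{Long Paths Have Many Colors but Are Easy to Hit.}
The usual additive constructions keep all edges at vertices of degree below $d$, and connect about $n/d$ centers to one another.
With one color fault, a pair of centers at distance $L$ may need $L$ different paths, one for each color on its shortest path.
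We therefore route each connection through a \emph{relay}, a sampled vertex that lies on the path and so adds no error.
At length $L$, about $n/L$ relays suffice.
Each center--relay pair needs $O(L)$ paths, so the total is about
\[
\frac nd\cdot\frac nL\cdot L=\frac{n^2}{d}
\]
at every length scale.
Balancing this against $nd$ gives the exponent $3/2$.
With two faults the factor $L$ becomes $L^2$, and the cancellation is lost.

Sampling a vertex on a long path is classical \cite{UY91}, as is counting only the faults on a shortest path (see, e.g., \cite{PP13}).
A spanner must also pay for the edges of the paths.
For this we use Woodruff's idea \cite{Woo10} of limiting the number of new edges on a path and using sparser centers when the limit is larger.
We apply it at $k$ nested scales.

\paragraph{One Fault Can Operate Many Switches.}
Our lower bounds use a small tree, called a \emph{selector}, in which the failure of color $c$ leaves only leaf $c$ connected to the root.
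Trees in which faults single out a leaf appear in \cite{PP13,BGPV17} and, with colors, in \cite{PP26}; we claim no novelty for this idea.
Our two-fault construction is a colored version of the chain of bipartite cores in \cite{BGPV17}.

With one fault, the color can choose only one endpoint of an edge in a bipartite core.
We let the queried pair of vertices choose the other endpoint, in many cores simultaneously.
To do so we place the cores at the nodes of a Behrend-type graph \cite{Beh46}, following the outer/inner scheme of \cite{AB17}.
There are about $n$ relevant pairs and $\sqrt n$ colors, and each combination forces its own edges.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Terminology}

Let $G=(V,E)$ have $n\ge2$ vertices and coloring $c(\cdot)$.
A color \emph{damages} an edge if it is the color of that edge (for edge colors) or of one of its endpoints (for vertex colors).
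Formally, $G-F$ has vertex set $V$ and contains the edges not damaged by any color of $F$; we say that these edges \emph{survive}.
For a path $P$, we write $|P|$ for its number of edges, $P[a,b]$ for its subpath from $a$ to $b$, and $c(P)$ for the set of colors damaging it.
Thus $|c(P)|\le|P|+1$.

For an edge $e=\{v,w\}$, its \emph{color at $v$} is $c(e)$ for edge colors and $c(w)$ for vertex colors.
If $v$ is not isolated in $G-F$, then an edge at $v$ survives exactly when its color at $v$ is outside $F$.
This lets us treat the two settings together.

In the upper bounds we first discard redundant parallel edges.
For edge colors we keep, between each pair of vertices, one edge per color, for up to $f+1$ colors.
For vertex colors we keep one edge per adjacent pair.
No distance in $G-F$ with $|F|\le f$ changes.
In particular, for $f=1$ at most $n^2$ colors remain.

\subsection{The Base Graph}

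Let $d\ge1$ be an integer parameter.
The following selection rule is essentially the first level of the algorithm in \cite{PPST25}.

\begin{lemma}[Base Graph]\label{lem:base}
There is a subgraph $H_0$ with at most $(2f+1)dn$ edges such that, whenever $|F|\le f$ and an edge of $G-F$ is not in $H_0$, each of its endpoints has at least $d$ distinct neighbors in $G-F$.
\end{lemma}
\begin{proof}
Each vertex $v$ scans its edges.
It selects the current edge unless it has already selected $d$ edges of the same color at $v$, or $(2f+1)d$ edges in total.
Let $H_0$ consist of all selected edges.

Suppose that $v$ skipped a surviving edge.
If this was for the first reason, the $d$ selected edges of that color survive and lead to distinct neighbors.
If it was for the second, at most $fd$ selected edges fail.
At least $(f+1)d$ survive, and at most $f+1$ of them lead to any one neighbor.
\end{proof}

An edge is \emph{missing} if it is not in $H_0$.
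This term always refers to $H_0$, even after other edges have been added to the spanner.
For all $F$ with $|F|\le f$ and all $u,v$ connected in $G-F$, fix a shortest $u$-$v$ path $P(u,v,F)$ in $G-F$.
When such a path is under discussion, we denote its missing edges by $x_1y_1,\dots,x_jy_j$, listed and oriented from $u$ to $v$.

\begin{lemma}\label{lem:nbrs}
Any $b$ distinct endpoints of missing edges of $P(u,v,F)$ have together at least $bd/3$ neighbors in $G-F$.
In particular, $j\le3n/d$.
\end{lemma}
\begin{proof}
Each endpoint has at least $d$ neighbors, and no vertex is adjacent to more than three vertices of a shortest path.
For the last claim, apply this to $x_1,\dots,x_j$.
\end{proof}

\subsection{Sampling}

This subsection assumes $f=1$.
Give every vertex $v$ an independent uniform value $\xi(v)\in[0,1]$, and for $q>0$ define
\[
S(q)=\{v\in V: \xi(v)\le 10\ln n/q\}.
\]
These sets shrink as $q$ grows.

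\begin{lemma}\label{lem:sample}
With high probability, the following hold for all the paths $P(u,v,F)$.
\begin{enumerate}[label=\textup{(\textbf{S\arabic*})}]
\item\label{S1} $|S(q)|=O(n\log n/q)$ for all $0<q\le2n$.
\item\label{S2} Every subpath with at least $q$ vertices meets $S(q)$.
\item\label{S3} For $1\le b\le j$, each of the sets $\{x_1,\dots,x_b\}$ and $\{y_{j-b+1},\dots,y_j\}$ contains a vertex adjacent in $G-F$ to $S(bd/3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property \ref{S1} is trivial for $q<1$.
Otherwise it follows from monotonicity and the Chernoff bound applied to powers of two.
A fixed nonempty set $A$ misses $S(|A|)$ with probability at most $n^{-10}$.
There are $O(n^4)$ paths, and each contributes $O(n^2)$ subpaths and neighborhoods to be hit.
A union bound and Lemma~\ref{lem:nbrs} give \ref{S2} and \ref{S3}.
\end{proof}

We assume these properties from now on.
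The vertices of $S_0:=S(d/3)$ are called \emph{centers}.
Every vertex $v$ with an edge to a center chooses two such edges with different colors at $v$, or a single one if all have the same color at $v$.
Let $H_1$ consist of the at most $2n$ chosen edges.
For $|F|\le1$ we then have:
\begin{enumerate}[label=(\textbf{S\arabic*}),start=4]
\item\label{S4} A vertex adjacent to a center in $G-F$ is also adjacent to a center in $H_1-F$.
\end{enumerate}
A \emph{length scale} is a power of two $L$ with $1\le L\le n$.
The vertices of $S(L)$ are its \emph{relays}.

\section{Warm-Up: A $1$-CFT $+4$ Sketch}

We begin with Theorem~\ref{thm:one}(b).
It shows the role of the relays in a setting where a whole path can be replaced by one number.
Set $d=\lceil\sqrt n\,\rceil$.

\paragraph{The Sketch.}
Store $H_0\cup H_1$ with its colors.
Call $(z,r)$ a \emph{stored pair} if $z$ is a center and, for some length scale $L$, we have $r\in S(L)$ and $\dist_G(z,r)\le2L$.
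For each stored pair, fix a shortest $z$-$r$ path $\pi$ in $G$.
Record $|\pi|$, and record $(c,\dist_{G-\{c\}}(z,r))$ for every $c\in c(\pi)$.
A color outside $c(\pi)$ leaves the distance unchanged, so these records determine $\dist_{G-F}(z,r)$ whenever $|F|\le1$.

Given $(u,v,F)$, the decoder takes $(H_0\cup H_1)-F$ and adds an edge of weight $\dist_{G-F}(z,r)$ for each stored pair.
It returns the $u$-$v$ distance in the resulting graph.

\paragraph{The Size Argument.}
The graph $H_0\cup H_1$ has $O(n^{3/2})$ edges.
By \ref{S1}, scale $L$ contributes
\[
O\Big(\frac{n\log n}{d}\cdot\frac{n\log n}{L}\cdot L\Big)=O(n^{3/2}\log^2n)
\]
records.
There are $O(\log n)$ scales, and each record takes $O(\log n)$ bits.

\paragraph{The Error Argument.}
The decoder never underestimates, since each added edge has its true distance as its weight.
For the other direction, let $P=P(u,v,F)$.
If $P$ has no missing edge, the answer is exact.
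Otherwise, \ref{S3} with $b=1$ and \ref{S4} give centers $z$ and $z'$ adjacent in $H_1-F$ to $x_1$ and $y_j$, respectively.

Suppose that $Q=P[x_1,y_j]$ has $q$ vertices, and choose the scale $L$ with $L\le q<2L$.
By \ref{S2}, $Q$ contains a relay $r\in S(L)$.
Both $z$ and $z'$ are within distance $q$ of $r$, so $(z,r)$ and $(z',r)$ are stored pairs.
Their weights sum to at most $|Q|+2$.
Hence the route that follows $P$ to $x_1$, visits $z,r,z',y_j$, and follows $P$ to $v$ has weight at most $|P|+4$.
This proves Theorem~\ref{thm:one}(b).

\section{The $1$-CFT $+4k$ Spanner Algorithm}

\subsection{Description of the Algorithm}

Replacing every record of the sketch by a path could multiply the size by $n/d$, the possible number of missing edges on that path.
We control this cost by giving paths a budget.

\begin{definition}[Bundle]
A walk is \emph{$b$-cheap} if it uses at most $b$ missing edges.
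For vertices $z,r$, a budget $b$ and a length scale $L$, the \emph{bundle} $\bun(z,r,b,L)$ is defined as follows.
If $G$ has no $b$-cheap $z$-$r$ path of length at most $2L$, the bundle is empty.
Otherwise it consists of
\begin{itemize}
\item a shortest $b$-cheap $z$-$r$ path $\pi$ in $G$, and
\item for each $c\in c(\pi)$, a shortest $b$-cheap $z$-$r$ path in $G-\{c\}$, if one exists.
\end{itemize}
\end{definition}

\begin{lemma}[Fault-Tolerance of Bundles]\label{lem:bundle}
The bundle $\bun(z,r,b,L)$ contains at most $(2L+2)b$ missing edges.
If $|F|\le1$ and $G-F$ has a $b$-cheap $z$-$r$ walk $W$ with $|W|\le2L$, then the bundle contains a surviving $z$-$r$ path of length at most $|W|$.
\end{lemma}
\begin{proof}
The bundle has at most $1+|c(\pi)|\le2L+2$ paths.
The walk $W$ contains a $b$-cheap $z$-$r$ path, so $\pi$ exists and $|\pi|\le|W|$.
If $\pi$ does not survive, then $F=\{c\}$ for some $c\in c(\pi)$, and the path chosen for $c$ has length at most $|W|$.
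\end{proof}

The algorithm has $k$ levels, with integer budgets $1=b_0\le b_1\le\dots\le b_k$.
The \emph{$i$-centers} are the vertices of $S_i:=S(b_id/3)$, so that $S_0\supseteq S_1\supseteq\dots\supseteq S_{k-1}$.
The output $H$ is the union of $H_0$, $H_1$ and the bundles
\[
\bun(z,r,b_{i+1}+1,L)\qquad\text{for all } 0\le i<k,\ \text{ length scales } L,\ \ z\in S_i,\ \ r\in S(L).
\]
A shortest $b$-cheap path can be found by breadth-first search on pairs consisting of a vertex and the number of missing edges used so far.
The algorithm therefore runs in polynomial time.

\subsection{Choice of Parameters}

We set
\[
d=\big\lceil n^{(k+1)/(2k+1)}\big\rceil,\qquad \lambda=(3n/d)^{1/k},\qquad b_i=\lceil\lambda^i\rceil .
\]
Since $d\le n$, we have $\lambda>1$.
The analysis uses the following consequences:
\begin{equation}\label{eq:params}
b_k\ge 3n/d,\qquad b_{i+1}\le2\lambda b_i,\qquad b_id/3\le2n,\qquad \lambda\le3n^{1/(2k+1)} .
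\end{equation}

\section{Analysis}

The Size Lemma and the Error Lemma below prove Theorem~\ref{thm:one}(a).

\subsection{Size}

\begin{lemma}[Size Lemma]
$|E(H)|=O(k\,n^{3/2+1/(4k+2)}\log^3n)$.
\end{lemma}
\begin{proof}
By \ref{S1}, Lemma~\ref{lem:bundle} and \eqref{eq:params}, the number of missing edges in the bundles of level $i$ and scale $L$ is at most
\[
|S_i|\cdot|S(L)|\cdot(2L+2)(b_{i+1}+1)
=O\Big(\frac{n\log n}{b_id}\cdot\frac{n\log n}{L}\cdot L\cdot\lambda b_i\Big)
=O\Big(\frac{\lambda n^2\log^2n}{d}\Big).
\]
Summing over levels and scales gives $|E(H)|=O(nd+k\lambda n^2\log^3n/d)$.
Both $nd$ and $\lambda n^2/d$ are $O(n^{(3k+2)/(2k+1)})$, and $\frac{3k+2}{2k+1}=\frac32+\frac1{4k+2}$.
\end{proof}

\subsection{Additive Error}

Fix $F$ with $|F|\le1$ and a path $P=P(u,v,F)$.
We first show that level $i$ can bridge any subpath within its budget.

\begin{lemma}[Bridge Lemma]\label{lem:bridge}
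Let $0\le i<k$, and let $Q=P[a,a']$ be $b_{i+1}$-cheap; we allow $a=a'$.
If $z,z'\in S_i$ are adjacent in $G-F$ to $a$ and $a'$, respectively, then $\dist_{H-F}(z,z')\le|Q|+2$.
\end{lemma}
\begin{proof}
Suppose that $Q$ has $q$ vertices, and choose the scale $L$ with $L\le q<2L$.
By \ref{S2}, $Q$ contains some $r\in S(L)$.
The walk from $z$ to $a$ and then along $Q$ to $r$ lies in $G-F$.
It is $(b_{i+1}+1)$-cheap and has length at most $q$.
Lemma~\ref{lem:bundle} gives $\dist_{H-F}(z,r)\le|Q[a,r]|+1$.
In the same way, $\dist_{H-F}(z',r)\le|Q[r,a']|+1$.
\end{proof}

\begin{lemma}[Error Lemma]
$\dist_{H-F}(u,v)\le|P|+4k$.
\end{lemma}
\begin{proof}
We may assume that $P$ has $j\ge1$ missing edges.
Let $h$ be the largest index in $\{0,\dots,k-1\}$ with $b_h\le j$.
Then $j\le b_{h+1}$: this follows from maximality if $h<k-1$, and from Lemma~\ref{lem:nbrs} and \eqref{eq:params} if $h=k-1$.

For $0\le i\le h$, consider the endpoints of missing edges of $P$ that are adjacent in $G-F$ to $S_i$.
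Let $a_i$ be the first of them along $P$, and $a'_i$ the last.
By \ref{S3} these vertices exist, $a_i$ comes no later than $x_{b_i}$, and $a'_i$ comes no earlier than $y_{j-b_i+1}$.
In particular, $a_0=x_1$ and $a'_0=y_j$.
Since the sets $S_i$ are nested, $P$ visits
\[
a_0,\ a_1,\ \dots,\ a_h,\ a'_h,\ \dots,\ a'_1,\ a'_0
\]
in this order, possibly with repetitions.
Choose neighbors $z_i,z'_i\in S_i$ of $a_i,a'_i$ in $G-F$.
By \ref{S4}, we can choose $z_0$ and $z'_0$ to be adjacent to $a_0$ and $a'_0$ in $H_1-F$.

The displayed vertices cut $P[a_0,a'_0]$ into $2h+1$ segments, and Lemma~\ref{lem:bridge} applies to each:
\begin{itemize}
\item For $i<h$, the segment $P[a_i,a_{i+1}]$ ends no later than $x_{b_{i+1}}$, so it is $b_{i+1}$-cheap. Both $z_i$ and $z_{i+1}$ lie in $S_i$.
\item The segments $P[a'_{i+1},a'_i]$ are symmetric.
\item The segment $P[a_h,a'_h]$ is $b_{h+1}$-cheap because $j\le b_{h+1}$, and $z_h,z'_h\in S_h$.
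\end{itemize}
Summing along $z_0,\dots,z_h,z'_h,\dots,z'_0$ gives $\dist_{H-F}(z_0,z'_0)\le|P[a_0,a'_0]|+2(2h+1)$.
The subpaths $P[u,a_0]$ and $P[a'_0,v]$ lie in $H_0-F$.
Adding them and the edges $a_0z_0$ and $z'_0a'_0$, we obtain
\[
\dist_{H-F}(u,v)\le|P|+2(2h+1)+2\le|P|+4k. \qedhere
\]
\end{proof}

\section{Lower Bounds for One Color Fault}

\subsection{Tests and Selectors}

All our lower bounds exhibit many queries that depend on disjoint sets of edges.

\begin{definition}[Test System]\label{def:tests}
An \emph{$(f,\ell)$-test system} in $G$ is a set $\tests$ of triples $\tau=(u,v,F)$, with $|F|\le f$ and $u,v$ connected in $G-F$, together with pairwise disjoint sets $K_\tau$ of $\ell$ edges each, such that for every $\tau=(u,v,F)$:
\begin{enumerate}[label=(\textbf{T\arabic*})]
\item\label{T1} Some shortest $u$-$v$ path in $G-F$ avoids $K_\sigma$ for all $\sigma\ne\tau$.
\item\label{T2} Deleting any $K\subseteq K_\tau$ from $G-F$ increases the $u$-$v$ distance by at least $2|K|$.
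\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tests}
Suppose that $G$ has an $(f,\ell)$-test system $\tests$, and $\beta<2\ell$.
Then every $f$-CFT $+\beta$ spanner of $G$ has at least $(\ell-\beta/2)|\tests|$ edges.
Moreover, for any decoder, some spanning subgraph of $G$ has no $f$-CFT $+\beta$ sketch shorter than $|\tests|$ bits.
\end{lemma}
\begin{proof}
By \ref{T2}, a spanner omits at most $\beta/2$ edges of each $K_\tau$.
For $Z\subseteq\tests$, let $G_Z$ be $G$ without the edges of $\bigcup_{\tau\in Z}K_\tau$.
The distance queried by $\tau$ is the same in $G_Z$ as in $G$ if $\tau\notin Z$, and is larger by at least $2\ell>\beta$ if $\tau\in Z$.
So the $2^{|\tests|}$ graphs $G_Z$ need distinct sketches.
\end{proof}

\begin{definition}[Selector]
Let $A$ be a set of $t$ colors, where $t$ is a power of two.
The \emph{selector} over $A$ is a rooted tree with one leaf for each color of $A$.
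For $t=1$ it is a single vertex.
Otherwise, split $A$ into halves $A_0,A_1$ and create a new root.
For $s\in\{0,1\}$, join it to the root of the selector over $A_s$ by a path of $t/2$ edges, colored with the $t/2$ colors of $A_{1-s}$.
\end{definition}

By induction, the selector has $t\log t+1$ vertices, every leaf has depth $t-1$, and the path from the root to leaf $c$ carries exactly the colors of $A\setminus\{c\}$.
For vertex colors, each non-root vertex of the complete selector instead takes the color of the edge to its parent.
All other edges or vertices in our constructions receive a neutral color that no test fails.
We always use $t\ge2$, attach a selector to the rest of the graph only at its root and leaves, and pad with isolated vertices to reach $n$ vertices.

\begin{lemma}[Selector Lemma]\label{lem:selector}
Let $G$ be bipartite and contain a selector over $A$, and let $F\cap A=\{c\}$.
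Let $Q$ be a simple path in $G-F$ that starts at the root with a selector edge and ends at a vertex $w$ outside the selector.
Then $Q$ begins with the tree path to leaf $c$.
If $w$ is adjacent to leaf $c$ in $G$, then $|Q|\ge t$, and $|Q|\ge t+2$ unless $Q$ uses the edge between them.
\end{lemma}
\begin{proof}
The path stays in the tree until it reaches a leaf, and $c$ damages the tree path to every other leaf.
If $w$ is adjacent to leaf $c$, the rest of $Q$ has odd length because $G$ is bipartite.
\end{proof}

\subsection{Error at Most Three}

\begin{proof}[Proof of Theorem~\ref{thm:one}(d)]
Take two selectors over the same set $A$ of $t$ colors, and identify their roots.
Add vertices $u_1,\dots,u_m$ joined to all leaves of the first, and $v_1,\dots,v_m$ joined to all leaves of the second.
The graph is bipartite, and it has at most $n$ vertices for suitable $m=\Omega(n)$ and $t=\Omega(n/\log n)$.

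For $1\le i\le m$ and $c\in A$, take the test $\tau=(u_i,v_i,\{c\})$.
Let $K_\tau$ consist of the two edges joining $u_i$ and $v_i$ to the respective copies of leaf $c$.
These edges and the two tree paths form a surviving path of length $2t$.
Every $u_i$-$v_i$ path passes through the common root.
Applying Lemma~\ref{lem:selector} on each side of the root proves \ref{T1} and \ref{T2}.
We have a $(1,2)$-test system of size $mt=\Omega(n^2/\log n)$, and Lemma~\ref{lem:tests} completes the proof.
\end{proof}

\subsection{Arbitrary Error}

We now prove Theorem~\ref{thm:one}(c).
The construction has integer parameters $\ell,D\ge1$ and a power of two $M\ge2$.
Write $[M]=\{1,\dots,M\}$, put $t=M^D$, and fix a set $A$ of $t$ colors.

\paragraph{Routes.}
Squared norms in $[M]^D$ take at most $DM^2$ values.
Hence there is a set $\Sigma\subseteq[M]^D$ of vectors of equal Euclidean norm with $|\Sigma|\ge t/(DM^2)$.
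For $a,a_1,\dots,a_\ell\in\Sigma$,
\begin{equation}\label{eq:convex}
a_1+\dots+a_\ell=\ell a\quad\Longrightarrow\quad a_1=\dots=a_\ell=a,
\end{equation}
because $\langle a_i,a\rangle\le\|a\|^2$, with equality only for $a_i=a$.
A \emph{route} is a pair $\rho=(x,a)\in[M]^D\times\Sigma$.

\paragraph{The Graph.}
\begin{itemize}
\item There is a \emph{hub} $(i,y)$ for each \emph{layer} $i\in\{0,\dots,\ell\}$ and each $y\in[(\ell+1)M]^D$.
Each hub with $i<\ell$ is the root of its own selector over $A$.
\item For each route $\rho=(x,a)$ and each $0\le i<\ell$, there is a \emph{port} $p(\rho,i)$.
It is adjacent to all $t$ leaves of the selector of hub $(i,x+ia)$.
\item The port $p(\rho,i)$ is joined to hub $(i+1,x+(i+1)a)$ by a \emph{link}, which is a path of $\ell$ edges with new internal vertices.
\end{itemize}
A \emph{station} consists of a hub, its selector, and the ports adjacent to the leaves of that selector.
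Different stations are connected only through links.

Give the hubs of layer $i$ height $i(t+\ell)$.
Let the height increase by one along each edge from a hub towards its leaves, from a leaf to a port, and from a port along its link.
This is consistent, since $(t-1)+1+\ell=t+\ell$.
Every edge joins consecutive heights, so the graph is bipartite.
A path from a hub of layer $0$ to a hub of layer $\ell$ with $s$ descending steps has length $\ell(t+\ell)+2s$.

\paragraph{The Tests.}
For a route $\rho=(x,a)$ and a color $c\in A$, take the test $\tau=(u,v,\{c\})$ with $u=(0,x)$ and $v=(\ell,x+\ell a)$.
Let $K_\tau$ contain, for each $0\le i<\ell$, the edge between $p(\rho,i)$ and leaf $c$ of its station.
Such an edge determines both $\rho$ and $c$, so the sets $K_\tau$ are disjoint.

\begin{lemma}\label{lem:main-lb}
These tests form a $(1,\ell)$-test system.
\end{lemma}
\begin{proof}
Fix $\tau$ as above.
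In each layer $i<\ell$, walk from hub $(i,x+ia)$ to leaf $c$, then to $p(\rho,i)$, and then along its link.
The resulting path survives the failure of $c$ and never descends.
It is therefore a shortest path, of length $\ell(t+\ell)$.
Its only leaf--port edges are those of $K_\tau$, which proves \ref{T1}.

For \ref{T2}, let $K\subseteq K_\tau$, and let $Q$ be a simple $u$-$v$ path in $G-\{c\}$ avoiding $K$.
Internal vertices of links have degree two, so $Q$ traverses in full every link of which it uses an edge.
If $Q$ traverses some link downwards, it has at least $\ell\ge|K|$ descending steps, and we are done.

Otherwise, $Q$ visits exactly one station in each layer $i<\ell$, starting at its hub and leaving through one of its ports.
The $\ell$ links of $Q$ have displacements in $\Sigma$ that sum to $\ell a$.
By \eqref{eq:convex}, all these displacements equal $a$.
Only one link leaves the station of $(i,x+ia)$ with displacement $a$, namely the link of $p(\rho,i)$.
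So inside that station $Q$ runs from the hub to $p(\rho,i)$.
By Lemma~\ref{lem:selector}, this takes at least $t$ steps, and at least $t+2$ steps in each of the $|K|$ stations containing an edge of $K$.
Thus $|Q|\ge\ell(t+\ell)+2|K|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(c)]
The construction has $M^D|\Sigma|\,t\ge t^3/(DM^2)$ tests.
Its number of vertices is at most
\[
(\ell+1)^{D+1}\,t\,(t\log t+1)+\ell^2t^2\ \le\ 3(\ell+1)^{D+1}t^2\log t .
\]
Let $g=\sqrt{\log n\log(\beta+1)}$.
We may assume that $g\le\gamma\log n$ for a small absolute constant $\gamma>0$, since otherwise the claimed bound is trivial.
Set
\[
\ell=\beta,\qquad D=\Big\lceil\sqrt{\log n/\log(\beta+1)}\,\Big\rceil .
\]
Each of $(\ell+1)^{D+1}$, $4^D$ and $\log n$ is then $2^{O(g)}$.

Let $M$ be the largest power of two with $3(\ell+1)^{D+1}M^{2D}\log n\le n$.
For small enough $\gamma$ we have $M\ge2$, and the graph has at most $n$ vertices.
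Maximality of $M$ gives $t^2\ge n/2^{O(g)}$.
Also $M^2\le n^{1/D}\le2^g$.
There are therefore at least $n^{3/2}/2^{O(g)}$ tests, and the theorem follows from Lemmas~\ref{lem:tests} and~\ref{lem:main-lb}.
\end{proof}

\section{Two or More Color Faults}

It remains to prove Theorem~\ref{thm:two}.

\paragraph{The Lower Bound.}
Let $\ell=\beta$, and let $A,B$ be disjoint sets of $t$ colors each.
Take vertices $w_0,\dots,w_\ell$.
For $1\le i\le\ell$, the $i$-th \emph{block} consists of a selector over $A$ rooted at $w_{i-1}$, a selector over $B$ rooted at $w_i$, and a complete bipartite graph between their leaves.
The whole graph is bipartite and has at most $2\ell(t\log t+1)$ vertices.
Since $\ell\le n/6$, we can choose a power of two $t\ge2$ with $t=\Omega(n/(\beta\log n))$ for which this is at most $n$.

For $(a,b)\in A\times B$, take the test $\tau=(w_0,w_\ell,\{a,b\})$.
Let $K_\tau$ contain the edge between leaf $a$ and leaf $b$ in every block.
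These edges and the corresponding tree paths form a surviving path of length $\ell(2t-1)$.

Every simple $w_0$-$w_\ell$ path in $G-\{a,b\}$ crosses the blocks in order.
Consider its part in block $i$.
By Lemma~\ref{lem:selector} applied from $w_i$, this part ends with the $t-1$ tree edges from leaf $b$.
By the same lemma applied from $w_{i-1}$, it takes at least $t$ steps to reach leaf $b$, and at least $t+2$ if it avoids the edge of $K_\tau$.
This proves \ref{T1} and \ref{T2}.
We have a $(2,\ell)$-test system of size $t^2$.
Lemma~\ref{lem:tests} gives the bounds of $\beta t^2/2=\Omega(n^2/(\beta\log^2n))$ edges and $t^2=\Omega(n^2/(\beta\log n)^2)$ bits.

\paragraph{The Upper Bound.}
We use the following result of \cite{PST24}.
For all integers $f,k\ge1$, every edge- or vertex-colored $n$-vertex multigraph $G$ has a subgraph $H'$ with $O(fn^{1+1/k})$ edges such that $\dist_{H'-F}\le(2k-1)\dist_{G-F}$ whenever $|F|\le f$.

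Take $k=\lceil\log n\rceil$ and $d=\lceil6kn/\beta\rceil$, and let $H=H_0\cup H'$, with $H_0$ from Lemma~\ref{lem:base}.
Then $|E(H)|=O(fdn)=O(fn^2\log n/\beta)$.
By Lemma~\ref{lem:nbrs}, $P(u,v,F)$ has at most $3n/d$ missing edges.
Replacing each of them by a shortest path in $H'-F$ increases the length by at most $(2k-2)\cdot3n/d\le\beta$.
This completes the proof of Theorem~\ref{thm:two}.

\end{document}
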